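# The universal Weil module from a single eigenline

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trias proved that the Weil representation of a finite or non-archimedean symplectic group is defined over a minimal cyclotomic ring, and that it specialises to the Weil representation over every algebra over that ring. We give a short proof. Every model of the Heisenberg representation contains a distinguished eigenline for one fixed open subgroup. The Stone–von Neumann theorem, change of model, base change and the topology of the metaplectic group are all read off from that line. The derived group is determined by a determinant in the finite case and by one Gaussian identity in the local case. No result about Heisenberg or Weil representations is assumed, even over $\mathbb C$.

## 1. Introduction

### Setting

Let $F$ be a finite or non-archimedean local field of characteristic not $2$. Its residue field ($F$ itself if $F$ is finite) has characteristic $p$ and cardinality $q$. The case $p=2$ is allowed. Let $\mu\subset\mathbb C^\times$ be $\mu_p$ if $\operatorname{char}F=p$, and $\mu_{p^\infty}$ if $\operatorname{char}F=0$. Put
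$$R=\mathbb Z[1/p,\mu].$$
This is the ring called $\mathcal A$ in [T1]. Fix a non-trivial smooth character $\psi:F\to\mu$. Throughout, $B$ is a non-zero commutative $R$-algebra with structure map $\varphi:R\to B$.

Let $W$ be a symplectic $F$-space of dimension $2m>0$, and let $G=\mathrm{Sp}(W)$. The Heisenberg group is $H=W\times F$, with
$$(w,t)(w',t')=(w+w',\ t+t'+\tfrac12\langle w,w'\rangle).$$
The group $G$ acts on $H$ through $W$. Write $\beta(w,w')=\psi(\langle w,w'\rangle)$, and use the same symbol for its pullback to $H\times H$. For a subgroup $U\subset W$, let $U^\perp$ be its annihilator under $\beta$, and let $U_H=U\times F$.

A *model* is a closed subgroup $A=A^\perp$ of $W$ together with a smooth character $\psi_A:A_H\to R^\times$ extending $\psi$. It gives the compactly induced representation
$$V_A^B=\operatorname{ind}_{A_H}^H(\varphi\circ\psi_A),$$
on which $H$ acts by right translations $\rho(h)$.

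A *lift* of $g\in G$ is an $M\in\mathrm{GL}_B(V_A^B)$ such that $M\rho(h)M^{-1}=\rho(gh)$ for all $h\in H$. Let $\widetilde G_B$ be the group of such pairs $(g,M)$, and let $\widehat G_B$ be its derived group. The *Weil representation* is $\omega_B(g,M)=M$. We give $V_A^B$ the discrete topology, $\mathrm{GL}_B(V_A^B)$ the topology of pointwise convergence (which is the compact-open topology), and $\widetilde G_B\subset G\times\mathrm{GL}_B(V_A^B)$ the subspace topology.

**Theorem** (Trias [T1]). *The following hold for every $B$ and every model.*

**(A) Stone–von Neumann.** *The natural map $V_A^R\otimes_RB\to V_A^B$ is an isomorphism. The module $V_A^B$ is admissible, and $I\mapsto IV_A^B$ is a bijection from the ideals of $B$ to its $B[H]$-submodules. It is everywhere irreducible: $V_A^B\otimes_Bk$ is irreducible for the residue field $k$ at every prime of $B$. For any second model, $\operatorname{Hom}_{B[H]}(V_A^B,V_{A'}^B)$ is free of rank one over $B$, generated by an isomorphism.*

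**(B) Universality.** *The lifts define a projective representation $\sigma_B:G\to\mathrm{PGL}_B(V_A^B)$. The group $\widetilde G_B$ is the fibre product of $\sigma_B$ and $\mathrm{GL}_B\to\mathrm{PGL}_B$, and is a central extension of $G$ by $B^\times$. The groups attached to different models are canonically isomorphic, and their Weil representations are then equivalent. The map*
$$\Phi:\widetilde G_R\to\widetilde G_B,\qquad (g,M)\mapsto(g,M\otimes1),$$
*is a morphism of central extensions. Its image is an extension of $G$ by $\varphi(R^\times)$, and*
$$\omega_B\circ\Phi=\omega_R\otimes_RB,\qquad \widetilde G_B=B^\times\cdot\Phi(\widetilde G_R).$$

**(C) Topology.** *The map $\sigma_B$ is continuous, so the fibre product is one of topological groups. The group $\widetilde G_B$ is locally profinite and $\omega_B$ is smooth. The map $\Phi$ is continuous and open, and is an open embedding for $B=\mathbb C$.*

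**(D) Derived group and cocycle.** *If $F$ is finite, then $\widehat G_R\simeq[G,G]$. If $F$ is local, then $\widehat G_R$ is a non-split extension of $G$ by $\{\pm1\}$. The map $\Phi:\widehat G_R\to\widehat G_B$ is onto. If $F$ is local and $\operatorname{char}B=2$, its kernel is $\{\pm1\}$ and $\widehat G_B\simeq G$. Otherwise it is an isomorphism.*

*If $G\ne\mathrm{SL}_2(\mathbb F_3)$, there is a section $\varsigma_R:G\to\widehat G_R$ such that the cocycle of $\varsigma_B=\Phi\circ\varsigma_R$ has image $\{1\}$ when $F$ is finite or $\operatorname{char}B=2$, and image $\{\pm1\}$ otherwise.*

This comprises the first four theorems of the introduction of [T1] and its universality statement. The arXiv version of [T1] writes $\varphi(R)^\times$ in (B). Section 6 shows that this must be read as $\varphi(R^\times)$.

### Previous work

Over $\mathbb C$ the theory is due to Weil [W]; see also [MVW], and [Ra] for the cocycle. Shin [S] constructs Weil representations over locally noetherian schemes by geometric methods. Chinello and Turchetti [CT] treat integral domains. Trias treats coefficient fields in [T2] and in its 2026 replacement [T3], following [MVW]. To my knowledge, [T1] contains the only previous proof for arbitrary $B$.

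### What is new

The contribution is the proof. It compares with [T1] as follows.

| Step | In [T1] | Here |
|---|---|---|
| Irreducibility, admissibility, Schur's lemma | Separate arguments with convolution projectors, localisation and Hecke algebras | Lemmas 1 and 2 |
| Change of model, existence of lifts | Intertwining integrals, with their convergence, invertibility and composition | Match the generators of two lines |
| Topology | Transferred from the complex theory | Normalise lifts to fix the generator |
| Derived group, cocycle | Weil's theorem and the Rao-type cocycle of [T2] are quoted; Weil factors are shown to be units | Proved directly in §5 |

Section 5 proves a classical fact that [T1] takes as known. A reader who grants that fact needs only §§2–4. The proof also classifies all smooth $B[H]$-modules with central character $\psi$, which [T1] does not pursue. It avoids a closedness assertion in [T1] that can fail in positive characteristic (§6).

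Several ingredients are classical.

- The eigenspace argument of Lemma 1 appears over fields in Mumford [Mu], and for unitary representations in Prasad [P]. The point here is that it works over any $B$ and, combined with the Mackey-type computation of Lemma 2, handles all models at once.
- The determinant argument of §5.1 is well known; compare [La].
- Gauss integrals, their link with quaternion norm forms, and the idea of a character that squares scalars are Weil's [W]. We obtain that character from an automorphy factor, as one does over $\mathbb R$ with the Siegel half-space [LV]. This needs no Maslov index, Hilbert symbol or Bruhat decomposition.

### Standard facts used

**(F1)** Pontryagin duality and Fourier inversion. In particular, for a closed subgroup $U\subset W$ we have $U^{\perp\perp}=U$, and $w\mapsto\beta(\cdot,w)$ identifies $W/U^\perp$ with the character group of $U$.

**(F2)** The group $\mathrm{Sp}_{2m}(F)$ is perfect unless it is $\mathrm{SL}_2(\mathbb F_3)$. Each of its elements is a product of matrices
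$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad n(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}\quad(b\text{ symmetric}).$$

**(F3)** If $F$ is local, every quadratic form in five variables is isotropic [O, 63:19]. Hence a non-degenerate form in four variables represents every element of $F^\times$.

## 2. The eigenline: proof of (A)

We use two properties of $R$. First, $p$ is a unit. Second, $1-\zeta$ is a unit for $1\neq\zeta\in\mu$, because $\prod_{i=1}^{n-1}(1-\zeta^i)=n$, where the order $n$ of $\zeta$ is a power of $p$.

Write $W=F^m\oplus F^m$, with $\langle(x,y),(x',y')\rangle=x\cdot y'-y\cdot x'$. Let $\mathcal O$ be the ring of integers of $F$, with $\mathcal O=F$ if $F$ is finite. Let $\mathfrak c=\{y\in F:\psi(y\mathcal O)=1\}$. Put
$$L=\mathcal O^m\oplus\mathfrak c^m,\qquad \psi_L((x,y),t)=\psi(t+\tfrac12x\cdot y).$$
Then $L=L^\perp$ is a compact open pro-$p$ subgroup of $W$. The function $\psi_L$ is a character of $L_H$, since $\psi_L(ll')=\psi_L(l)\psi_L(l')\psi(x\cdot y')$ and $x\cdot y'\in\mathfrak c$.

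(Every closed $A=A^\perp$ underlies a model. If $p$ is odd, then $\frac12A=A$ and we may take $\psi_A(a,t)=\psi(t)$. If $p=2$, extend $\psi_L$ from the open subgroup $(A\cap L)_H$, using that $A_H/\ker\psi$ is abelian and $\mu$ is divisible.)

Let $\mathcal C_B$ be the category of smooth $B[H]$-modules on which the centre $F$ acts through $\psi$. For $V\in\mathcal C_B$, put
$$V^0=\{v\in V: lv=\psi_L(l)v\text{ for all }l\in L_H\}.$$

**Lemma 1.** *We have $V=\bigoplus_{h\in H/L_H}hV^0$. The functor $V\mapsto V^0$ is an equivalence from $\mathcal C_B$ to the category of $B$-modules, and it commutes with extension of scalars.*

*Proof.* The formula $l*v=\psi_L(l)^{-1}lv$ defines a smooth action of $L_H/F=L$. Each vector is fixed by some open subgroup $U\subset L$. The usual idempotents
$$[L:U]^{-1}\sum_{l\in L/U}\eta(l)^{-1}\,l,\qquad \eta\text{ a character of }L/U,$$
have coefficients in $R$. So $V$ is the direct sum of its eigenspaces for the characters of $L$. By (F1), these characters are the $\beta(\cdot,h)$ with $h\in H/L_H$. Since
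$$l*(hv)=\beta(l,h)\,h(l*v),$$
the eigenspace of $\beta(\cdot,h)$ is $hV^0$. This proves the decomposition, which says that $B[H]\otimes_{B[L_H]}V^0\to V$ is bijective.

Conversely, let $L_H$ act on a $B$-module $N$ through $\psi_L$. Then $B[H]\otimes_{B[L_H]}N=\bigoplus_h h\otimes N$ lies in $\mathcal C_B$. This sum is its eigenspace decomposition, so applying $(\cdot)^0$ returns $N$. We have found a quasi-inverse, and it visibly commutes with extension of scalars. ∎

**Lemma 2.** *For every model, $(V_A^B)^0$ is free of rank one. It has a generator $v_A^B$ with $v_A^B=\varphi\circ v_A^R$.*

*Proof.* We must find the functions $f:H\to B$ satisfying
$$f(ahl)=\psi_A(a)f(h)\psi_L(l)\qquad(a\in A_H,\ l\in L_H).$$
The double cosets $A_HhL_H$, with $h=(w,0)$, are indexed by $w\in W/(A+L)$. On such a double coset, $f$ is determined by $b=f(h)$. The only constraints on $b$ come from the equalities $ah=h(h^{-1}ah)$ with $a\in(A\cap L)_H$. They read
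$$\psi_A(a)\,b=\beta(a,h)\,\psi_L(a)\,b.$$
By (F1), the character $\psi_A/\psi_L$ of $A\cap L$ equals $\beta(\cdot,w_0)$ for some $w_0\in W$. The constraints become
$$\bigl(1-\beta(a,w-w_0)\bigr)\,b=0\qquad(a\in A\cap L).$$
They are empty if $w-w_0\in(A\cap L)^\perp$. Otherwise one of the coefficients is a unit $1-\zeta$, and $b=0$.

Finally, $A+L$ is open, hence closed, so $(A\cap L)^\perp=(A+L)^{\perp\perp}=A+L$. Thus exactly one double coset contributes. It is open, and compact modulo $A_H$. Take $v_A^B$ to be the solution with value $1$ at $(w_0,0)$. ∎

*Proof of (A).* We apply Lemma 1 to the line $Bv_A^B$.

- The map $V_A^R\otimes_RB\to V_A^B$ sends $v_A^R\otimes1$ to $v_A^B$. It is bijective on $(\cdot)^0$, hence bijective.
- We have $\operatorname{Hom}_{B[H]}(V_A^B,V_{A'}^B)=\operatorname{Hom}_B(Bv_A^B,Bv_{A'}^B)$. This is free on the isomorphism $v_A^B\mapsto v_{A'}^B$.
- Submodules of $V_A^B$ correspond to submodules $Iv_A^B$ of the line, and $Iv_A^B$ generates $IV_A^B$. In particular, $V_A^B\otimes_Bk=V_A^k$ is irreducible for every field $k$ over $B$.
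- Let $K\subset H$ be a compact open subgroup. Choose an open subgroup $U\subset L$ with $U\times\{0\}\subset K\cap\ker\psi_L$. The $K$-fixed vectors lie in the sum of the finitely many eigenlines whose character is trivial on $U$. Averaging over the pro-$p$ group $K$ maps this finitely generated module onto $(V_A^B)^K$. This proves admissibility. ∎

The two lemmas also give the full Stone–von Neumann theorem over $B$: *every $V\in\mathcal C_B$ is isomorphic to $V_A^B\otimes_BV^0$.*

## 3. Proof of (B) and (C)

*Proof of (B).* Let $g\in G$. The map $f\mapsto f\circ g^{-1}$ carries $V_A^B$ onto the module of the model $(gA,\psi_A\circ g^{-1})$, and turns $\rho(h)$ into $\rho(gh)$. Composing it with an $H$-isomorphism back to $V_A^B$ gives a lift of $g$.

By (A), a lift is unique up to $B^\times$. A product of lifts is a lift of the product. This gives $\sigma_B$, the fibre product description and the central extension.

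An $H$-isomorphism $V_A^B\to V_{A'}^B$ is also unique up to $B^\times$. Conjugation by it is therefore a canonical isomorphism between the two groups, under which the Weil representations are equivalent.

If $M$ lifts $g$ over $R$, then $M\otimes1$ lifts $g$ over $B$. So $\Phi$ is a homomorphism with $\omega_B\circ\Phi=\omega_R\otimes_R B$. It induces the identity on $G$ and the map $\varphi$ on $R^\times$. The remaining assertions follow, and
$$\ker\Phi=\{\lambda\in R^\times:\varphi(\lambda)=1\}.\tag{1}$$
∎

*Proof of (C).* Let $K\subset G$ be the stabiliser of the pair $(L,\psi_L)$. It is compact and open. This is clear if $F$ is finite. If $F$ is local, $K$ lies in the stabiliser of the lattice $L$, and contains every element of that stabiliser acting trivially on $L/2L$.

Write $v=v_A^B$. A lift of $g\in K$ maps $(V_A^B)^0=Bv$ onto itself, so exactly one lift $M_g$ fixes $v$. Hence $s_B(g)=(g,M_g)$ is a homomorphism $K\to\widetilde G_B$. For each $h\in H$, the vector
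$$M_g\,\rho(h)v=\rho(gh)v$$
is a locally constant function of $g$. The vectors $\rho(h)v$ span $V_A^B$, so $s_B$ is continuous. Its image
$$\{(g,M)\in\widetilde G_B: g\in K,\ Mv=v\}$$
is open, and the projection to $K$ is a continuous inverse.

Thus $\widetilde G_B$ has the profinite open subgroup $s_B(K)\simeq K$. The homomorphism $\sigma_B$ is continuous on $K$, hence on $G$. Stabilisers of vectors are open by the definition of the topology, so $\omega_B$ is smooth.

By Lemma 2, $\Phi\circ s_R=s_B$. So $\Phi$ restricts to a homeomorphism between open subgroups, and is therefore continuous and open. For $B=\mathbb C$ it is injective by (1). ∎

## 4. Proof of (D)

Central factors do not affect commutators. So $\widetilde G_B=B^\times\Phi(\widetilde G_R)$ gives
$$\widehat G_B=\Phi(\widehat G_R).$$
Put $C_B=\widehat G_B\cap B^\times$, the kernel of the surjection $\widehat G_B\to[G,G]$. Since $\Phi$ lies over the identity of $G$, we have $C_B=\varphi(C_R)$. In particular, $C_R=C_{\mathbb C}$ for the inclusion $R\subset\mathbb C$. Section 5 proves the following classical fact.

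**Proposition 3.** *$C_R=\{1\}$ if $F$ is finite, and $C_R=\{\pm1\}$ if $F$ is local.*

Together with (1) and (F2), this gives the assertions of (D) on $\widehat G_R\to G$ and $\widehat G_R\to\widehat G_B$, apart from non-splitting. If $\widetilde G_R\to G$ had a homomorphic section, then $\widetilde G_R\simeq G\times R^\times$ and $C_R$ would be trivial. So there is no such section when $F$ is local.

Now suppose $G\neq\mathrm{SL}_2(\mathbb F_3)$, so that $\widehat G_R\to G$ is onto. Choose any section $\varsigma_R$ with $\varsigma_R(1)=1$. Its cocycle has values in $C_R$ and takes the value $1$. If $F$ is local it also takes the value $-1$, since $\varsigma_R$ is not a homomorphism. The cocycle of $\varsigma_B$ is obtained by applying $\varphi$. This proves (D). ∎

## 5. Proof of Proposition 3

By (B), we may choose the model. Take $A=0\oplus F^m$ and $\psi_A(a,t)=\psi(t)$. Restriction to $F^m\oplus0$ identifies $V_A^B$ with $C_c^\infty(F^m,B)$, and
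$$\rho((x,y),t)f(u)=\psi(t+u\cdot y+\tfrac12x\cdot y)\,f(u+x).\tag{2}$$
A lift $M$ determines $g$, so we write $M$ for $(g,M)$.

### 5.1. Finite fields

Work over $R$. The module is free of odd rank $n=q^m$. The operator $\iota f(u)=f(-u)$ lifts the central element $-1\in G$ and has trace $1$. For $M\in\widetilde G_R$, the operator $M\iota M^{-1}$ also lifts $-1$, so it equals $\lambda\iota$ for a scalar $\lambda$. Taking traces gives $\lambda=1$.

Hence $M$ preserves the module $V^+$ of even functions, which is free of rank $(n+1)/2$. The homomorphism
$$\widetilde G_R\to R^\times,\qquad M\mapsto\det(M|V^+)^2/\det M,$$
is the identity on scalars and is trivial on $\widehat G_R$. So $C_R=\{1\}$. ∎

### 5.2. Local fields: one Gaussian identity

From now on $F$ is local and $B=\mathbb C$. Give $\mathcal O$ volume $1$. For a symmetric matrix $Z$ of any size, put $e_Z(u)=\psi(-\frac12u\cdot Zu)$.

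Suppose $Z$ is invertible. Choose a lattice $U$ on which $e_Z=1$. The integral of $e_Z$ over a coset $u+U$ vanishes unless $u$ lies in the lattice $U'=\{u:\psi(U\cdot Zu)=1\}$. So
$$\gamma(Z):=\int_{U'}e_Z=\int_\Lambda e_Z\qquad\text{for every lattice }\Lambda\supset U'.\tag{3}$$
In particular, $\gamma(Z)$ does not depend on $U$. Fubini's theorem and a change of variables give
$$\gamma(Z\oplus Z')=\gamma(Z)\gamma(Z'),\qquad\gamma(P^tZP)=|\det P|^{-1}\gamma(Z).\tag{4}$$

Define operators on $C_c^\infty(F^m)$ by
$$N_bf=e_bf,\qquad \mathcal Ff(u)=\int\psi(u\cdot x)f(x)\,dx,\qquad D_Zf(u)=f(Z^{-1}u).$$
Substitution in (2) shows that $N_b$ lifts $n(b):(x,y)\mapsto(x,y+bx)$, and that $\mathcal F$ lifts $J:(x,y)\mapsto(y,-x)$.

Completing the square gives $e_Z(u)\psi(u\cdot y)=e_Z(u-Z^{-1}y)\,e_{-Z^{-1}}(y)$. For fixed $f$ and $v$ and a large lattice $\Lambda$, we therefore have
$$\mathcal FN_Z\mathcal Ff(v)=\int f(x)\int_\Lambda e_Z(u)\psi(u\cdot(v+x))\,du\,dx=\gamma(Z)\int f(x)\,e_{-Z^{-1}}(v+x)\,dx.$$
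Since $e_{-Z^{-1}}(v+x)=e_{-Z^{-1}}(v)\,\psi(x\cdot Z^{-1}v)\,e_{-Z^{-1}}(x)$, this says
$$\mathcal F\,N_Z\,\mathcal F=\gamma(Z)\;N_{-Z^{-1}}\,D_Z\,\mathcal F\,N_{-Z^{-1}}.\tag{5}$$
The left side is invertible. Hence $\gamma(Z)\ne0$ and $D_Z\in\widetilde G_{\mathbb C}$.

### 5.3. The inclusion $C_{\mathbb C}\subset\{\pm1\}$

**Step 1: $\chi(a)=\gamma(a)^2/\gamma(1)^2$ is a character of $F^\times$.**

Let $a,b\in F^\times$. The form $Q=\operatorname{diag}(1,1,ab,ab)$ is the norm form of the quaternion algebra $(-1,-ab)$. By (F3), some quaternion has norm $a$. Multiplication by it shows that
$$Q\simeq aQ\simeq\operatorname{diag}(a,a,b,b).$$
The two outer matrices have the same determinant, so the change of basis between them has determinant $\pm1$. By (4), $\gamma(1)^2\gamma(ab)^2=\gamma(a)^2\gamma(b)^2$, as required.

An invertible symmetric $m\times m$ matrix can be diagonalised by a change of basis of determinant $1$. Therefore
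$$\gamma(Z)^2=\gamma(1)^{2m}\chi(\det Z).\tag{6}$$

**Step 2: the automorphy factor.**

"For generic $Z$" will mean "on a non-empty Zariski-open subset of the symmetric $m\times m$ matrices". Since $F$ is infinite, finitely many such subsets always meet. For the $m\times2m$ matrix $(Z\ \ 1)$ we have
$$(Z\ \ 1)\,n(b)=(Z+b\ \ \ 1),\qquad (Z\ \ 1)\,J=Z\,(-Z^{-1}\ \ \ 1).$$
The maps $Z\mapsto Z+b$ and $Z\mapsto-Z^{-1}$ are birational. By (F2), for every $g\in G$ and generic $Z$, the equation
$$(Z\ \ 1)\,g=j(Z,g)\,(Z^g\ \ 1)$$
therefore defines an invertible matrix $j(Z,g)$ and a birational map $Z\mapsto Z^g$ of the symmetric matrices. Associativity gives
$$Z^{gg'}=(Z^g)^{g'},\qquad j(Z,gg')=j(Z,g)\,j(Z^g,g').\tag{7}$$

**Step 3: a character that squares scalars.**

Consider the non-zero linear forms $\ell_Z(f)=\int e_Zf=(\mathcal FN_Zf)(0)$. We have
$$\ell_Z\circ N_b=\ell_{Z+b},\qquad \ell_Z\circ\mathcal F=\gamma(Z)\,\ell_{-Z^{-1}},$$
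the second by evaluating (5) at $0$. We claim that for each $(g,M)\in\widetilde G_{\mathbb C}$ there is a constant $\nu(M)\in\mathbb C^\times$ such that, for generic $Z$ and all $f$,
$$\ell_Z(Mf)^2=\nu(M)\,\chi(\det j(Z,g))\,\ell_{Z^g}(f)^2.\tag{8}$$

Such a constant is unique if it exists. By (6) and the two formulas above, (8) holds for scalars, for $N_b$ and for $\mathcal F$, with
$$\nu(\lambda)=\lambda^2,\qquad\nu(N_b)=1,\qquad\nu(\mathcal F)=\gamma(1)^{2m}.$$
If (8) holds for $M$ and $M'$, then by (7) and Step 1 it holds for $MM'$, with constant $\nu(M)\nu(M')$. By (F2), it holds for every $M$.

So $\nu$ is a character of $\widetilde G_{\mathbb C}$, and it is trivial on $\widehat G_{\mathbb C}$. Every $\lambda\in C_{\mathbb C}$ thus satisfies $\lambda^2=\nu(\lambda)=1$. ∎

### 5.4. The group $C_{\mathbb C}$ is not trivial

Suppose it is trivial. Since $G$ is perfect, $\widetilde G_{\mathbb C}=\widehat G_{\mathbb C}\times\mathbb C^\times$. Let $\theta$ be the second projection. Then $\theta^2=\nu$, so $\theta(N_b)=\nu(N_{b/2})=1$. Applying $\theta$ to (5) gives
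$$\gamma(Z)=\theta(\mathcal F)\,\theta(D_Z)^{-1}.$$
Taking $Z=\operatorname{diag}(a,1,\dots,1)$ shows that $a\mapsto\gamma(a)/\gamma(1)$ is multiplicative. As in (6), every invertible symmetric $2\times2$ matrix $Z$ then satisfies $\gamma(Z)=\gamma(1)\gamma(\det Z)$. By (4),
$$\gamma(aZ)=|a|^{-1}\gamma(Z)\qquad(a\in F^\times).\tag{9}$$

Let $E/F$ be the unramified quadratic extension, with norm $\mathrm N$, and identify $\mathcal O_E$ with $\mathcal O^2$. Let $\varpi$ be a uniformiser of $F$ and $c$ a generator of $\mathfrak c$. Define $Z$ by $-\frac12z\cdot Zz=c\,\mathrm Nz$.

For $k=0,1$, compute $\gamma(\varpi^{-k}Z)$ from (3) with $U=\varpi^k\mathcal O_E$. In both cases $U'=\mathcal O_E$, because $\mathcal O_E$ is self-dual for the trace form. For $k=0$ we get $\gamma(Z)=1$. For $k=1$, let $\bar\psi$ be the non-trivial character $x\mapsto\psi(c\varpi^{-1}x)$ of $\mathbb F_q$. The norm $\mathbb F_{q^2}^\times\to\mathbb F_q^\times$ is onto, with fibres of size $q+1$. Hence
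$$\gamma(\varpi^{-1}Z)=q^{-2}\sum_{z\in\mathbb F_{q^2}}\bar\psi(\mathrm Nz)=q^{-2}\bigl(1-(q+1)\bigr)=-q^{-1}.$$
This is negative, contradicting (9). Proposition 3 and the Theorem are proved. ∎

It follows that $\widehat G_{\mathbb C}=\ker\nu$. So the two possible values of $\varsigma_R(g)$ are $\pm\nu(M)^{-1/2}M$, where $M$ is any complex lift of $g$. By §4, these operators are automatically defined over $R$.

## 6. Two remarks on the arXiv version of [T1]

**The image of $\Phi$.** The groups $\varphi(R^\times)$ and $\varphi(R)^\times$ can differ. Take $\operatorname{char}F=3$, so that $R=\mathbb Z[\frac13,\zeta_3]$ and $R^\times=\mu_6\times(\sqrt{-3})^{\mathbb Z}$. Let $B=R/11R=\mathbb F_{121}$. Then $\varphi(R^\times)$ is killed by $60$, while $\varphi(R)^\times$ is cyclic of order $120$.

**Sums of self-dual subgroups.** The convergence of the intertwining integrals in [T1] rests on the assertion that $A_1+A_2$ is closed for any two self-dual subgroups. This holds for Lagrangians and lattices, but not in general.

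Take $F=\mathbb F_p((t))$ and $m=1$. Let $U_1$ and $U_2$ be the $\mathbb F_p$-spans of $\{t^{-n}\}_{n\ge1}$ and $\{t^{-n}+t^n\}_{n\ge1}$. Both are discrete, hence closed, so
$$A_i=U_i\oplus\{y\in F:\psi(yU_i)=1\}$$
is self-dual. But $U_1+U_2$ consists of the Laurent polynomials without constant term, so $A_1+A_2$ is not closed. Our proof covers these models, because the only sum it forms is the open subgroup $A+L$.

## References

- [CT] G. Chinello and D. Turchetti, *Weil representation and metaplectic groups over an integral domain*, Comm. Algebra 43 (2015); arXiv:1309.5181.
- [La] F. Ladisch, *The character of the Weil representation of a finite abelian group of odd order*, arXiv:2303.09676.
- [LV] G. Lion and M. Vergne, *The Weil representation, Maslov index and theta series*, Birkhäuser, 1980.
- [Mu] D. Mumford, *On the equations defining abelian varieties I*, Invent. Math. 1 (1966).
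- [MVW] C. Mœglin, M.-F. Vignéras and J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291, Springer, 1987.
- [O] O. T. O'Meara, *Introduction to quadratic forms*, Springer, 1963.
- [P] A. Prasad, *An easy proof of the Stone–von Neumann–Mackey theorem*, Expo. Math. 29 (2011); arXiv:0912.0574.
- [Ra] R. Ranga Rao, *On some explicit formulas in the theory of Weil representation*, Pacific J. Math. 157 (1993).
- [S] S. W. Shin, *Abelian varieties and Weil representations*, Algebra Number Theory 6 (2012).
- [T1] J. Trias, *Universal Weil module*, Pacific J. Math. 323 (2023), 359–399; arXiv:2103.04840.
- [T2] J. Trias, *Correspondance thêta locale ℓ-modulaire I : groupe métaplectique, représentation de Weil et Θ-lift*, arXiv:2009.11561.
- [T3] J. Trias, *Modular Weil representation and compatibility of cuspidals with congruences*, arXiv:2601.16132.
- [W] A. Weil, *Sur certains groupes d'opérateurs unitaires*, Acta Math. 111 (1964), 143–211.
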